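\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Large trees are $k$-equitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Label the vertices of a tree by $0,\ldots,k-1$, and label each edge by the absolute difference of the labels of its ends. Cahit conjectured that this can always be done so that the $k$ labels are spread as evenly as possible, both over the vertices and over the edges. This is known for $k\le 3$, and when $k$ is the order of the tree it is the Graceful Tree Conjecture. We prove that for every $k$ the conjecture has at most finitely many exceptions: it holds for all trees with $n\ge Ck^2\log^2k$ vertices. For trees with maximum degree $\Delta$, it also holds whenever $n\ge Ck\Delta\log^4n$.

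The proofs rest on a decomposition theorem for integer vectors with small interval sums, which turns a nearly even labeling into an exactly even one.
\end{abstract}

\section{Introduction}

Throughout, trees are finite and logarithms are to base $2$. For background on graph labelings, see \cite{Gallian}.

Let $k\ge2$. A {\em labeling} of a tree $T$ is a map $f:V(T)\to\{0,\ldots,k-1\}$. It gives the edge $vv'$ the label $|f(v)-f(v')|$. Let $x_j$ and $y_j$ be the numbers of vertices and of edges with label $j$. The labeling is {\em $k$-equitable} if $|x_i-x_j|\le1$ and $|y_i-y_j|\le 1$ for all $i,j\in\{0,\ldots,k-1\}$. A tree is $k$-equitable if it has such a labeling. For a tree with $n$ vertices, the $n$-equitable labelings are precisely the graceful labelings of Rosa \cite{Rosa}.

Cahit \cite{Cahit90} introduced this notion in 1990. He conjectured that every tree is $k$-equitable for every $k$ (see \cite{Gallian,SS}). The case $k=2$ is due to Cahit \cite{Cahit87}, and the case $k=3$ to Speyer and Szaniszl\'o \cite{SS}. For $k\ge4$, the earlier results known to us concern special families. For instance, paths and stars are $k$-equitable for all $k$ \cite{Sz}, and caterpillars are $4$-equitable (see \cite{Gallian}). Our main result proves the conjecture for every $k$ and all sufficiently large trees.

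\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for every $k\ge2$, every tree with at least $Ck^2\log^2k$ vertices is $k$-equitable.
\end{theorem}

Thus a tree with $n$ vertices is $k$-equitable for all $k$ up to order $\sqrt n/\log n$. If its degrees are small, we get within a polylogarithmic factor of the graceful case $k=n$.

\begin{theorem}\label{t:degree}
There is an absolute constant $C$ such that for every $k\ge2$, every tree with $n\ge2$ vertices and maximum degree $\Delta$ satisfying $n\ge Ck\Delta\log^4n$ is $k$-equitable.
\end{theorem}

Moon \cite{Moon} showed that a uniformly random tree on $\{1,\ldots,n\}$ has maximum degree $O(\log n/\log\log n)$ with probability tending to $1$. This gives the following.

\begin{corollary}
With probability tending to $1$, a uniformly random tree on $\{1,\ldots,n\}$ is $k$-equitable for all $2\le k\le n/\log^5n$.
\end{corollary}

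We do not prove the full conjecture, which contains the Graceful Tree Conjecture. Our constants are large, so even for $k=4$ finitely many trees remain undecided.

Both theorems follow from a statement about integer vectors. Fix $k\ge 2$ and put $\ell=\lceil\log k\rceil$. Let $\delta_1,\ldots,\delta_{k-1}$ be the standard basis of $\mathbb R^{k-1}$ and let $\one$ be their sum. Set $\delta_0=0$ and $\delta_{-j}=\delta_j$. For $u\in\mathbb R^{k-1}$ write
$$
\|u\|=\max_{1\le p\le p'\le k-1}\Big|\sum_{j=p}^{p'}u_j\Big|,\qquad
\|u\|_1=\sum_j|u_j|,\qquad \sigma(u)=\sum_j ju_j .
$$
An {\em ordinary type} is an integer $d$ with $|d|\le k-1$. There is one further type, denoted by $*$. For an ordinary type $d$ let
$$
a_d=\Big\lceil\frac{k-1+d}2\Big\rceil,\qquad b_d=\Big\lceil\frac{k-1-d}2\Big\rceil .
$$
These numbers lie in $\{0,\ldots,k-1\}$, and $a_d-b_d=d$. For $1\le j\le k-1$ we have
\begin{equation}\label{e:two}
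a_d=j\iff d\in\{2j-k,\,2j-k+1\}\iff b_{-d}=j .
\end{equation}
A {\em move} is a vector of one of the following two forms. Each move {\em uses} two types.
\begin{itemize}
\item $P(d,w)=2\delta_d-\delta_{d-w}-\delta_{d+w}$, where $d\ge0$, $w\ge1$ and $d+w\le k-1$. It uses the types $d-w$ and $d+w$.
\item $Q(d)=\delta_{a_d}+\delta_{b_d}-\delta_d$, where $|d|\le k-1$. It uses the types $d$ and $*$.
\end{itemize}
Note that $P(0,j)=-2\delta_j$, and that $\sigma$ is even on every move.

\begin{theorem}\label{t:vector}
Let $E\ge\ell$ be an integer. Every $u\in\mathbb Z^{k-1}$ with $\|u\|\le E$ and $\sigma(u)$ even is a sum of moves, with repetitions allowed, that uses each ordinary type at most $140E\ell$ times and the type $*$ at most $60E\ell^2$ times.
\end{theorem}

The closest general results concern the endpoint $k=n$. Adamaszek, Allen, Grosu and Hladk\'y \cite{AAGH} proved an approximate form of the Graceful Tree Conjecture for trees with maximum degree $o(n/\log n)$. Letzter, Pokrovskiy and Williams \cite{LPW} showed that every tree has a bijective labeling with $(1-o(1))n$ distinct edge labels. The recent preprint \cite{Leaf} shows that a tree is graceful if a sufficiently small constant fraction of its vertices are not leaves.

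Several of our ingredients are borrowed. The pairs $(a_d,b_d)$ with $d\ne0$ come from Rosa's zigzag labeling of a path \cite{Rosa}. Separating a few vertices from a tree and treating them as a single vertex is a device used in \cite{LPW}. The dichotomy between leaves and paths of vertices of degree $2$ is standard in tree embedding \cite{Kriv}. Keeping flexible pieces for a final exact correction is in the spirit of the absorbing method \cite{RRS}.

We prove Theorem \ref{t:vector} in Section \ref{s:vector}. In Section \ref{s:correct} we use it to reduce the labeling problem to a partition problem. The required partitions are constructed in Section \ref{s:main} for Theorem \ref{t:main}, and in Section \ref{s:degree} for Theorem \ref{t:degree}.

\section{Proof of Theorem \ref{t:vector}}\label{s:vector}

We first prove a version with $\|\cdot\|_1$ in place of $\|\cdot\|$.

\begin{lemma}\label{l:small}
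Every $g\in\mathbb Z^{k-1}$ with $\sigma(g)$ even is a sum of moves that uses each ordinary type at most $11\|g\|_1$ times and the type $*$ at most $5\ell\|g\|_1$ times.
\end{lemma}

\begin{proof}
Fix $1\le j\le k-1$. We claim that there are ordinary types $d_1,\ldots,d_m$, with $m\le\ell$, such that
$$
a_{d_1}=j,\qquad a_{d_{i+1}}=|d_i|\quad(1\le i<m),\qquad d_m=0 .
$$
Let $D_1=\{d:a_d=j\}$ and $D_{i+1}=\{d:a_d=|d'|\text{ for some }d'\in D_i\}$. By (\ref{e:two}), $D_1$ is an interval of two integers. If $D_i$ is an interval of $2^i$ integers avoiding $0$, then its members have the same sign. Hence $2^i\le k-1$, and by (\ref{e:two}) $D_{i+1}$ is an interval of $2^{i+1}$ integers. As $2^\ell\ge k$, some $D_m$ with $m\le\ell$ contains $0$. This proves the claim.

Take a shortest such sequence, so that the $d_i$ are distinct. By telescoping,
$$
2\delta_j=\sum_{i=1}^m\big(2Q(d_i)+P(0,b_{d_i})\big),
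$$
where $P(0,b_{d_i})$ is omitted if $b_{d_i}=0$. The map $d\mapsto b_d$ is at most two-to-one. So this sum uses each ordinary type at most $4$ times, and the type $*$ at most $2\ell$ times. The same bounds hold for $-2\delta_j=P(0,j)$.

For each $j\ge2$ with $g_j$ odd, subtract $P(\lceil j/2\rceil,\lfloor j/2\rfloor)$ from $g$. This changes the parity of coordinate $j$, possibly of coordinate $1$, and of no other coordinate. We subtract at most $\|g\|_1$ moves, so the resulting vector $g'$ has $\|g'\|_1\le5\|g\|_1$. Its coordinates $g'_j$ with $j\ge2$ are even, and so is $g'_1$, because $\sigma(g')$ is even. Thus $g'$ is a sum of at most $\frac52\|g\|_1$ vectors $\pm2\delta_j$. Expanding each of them as above proves the lemma.
\end{proof}

The rest of the argument is an integer version of the classical Faber--Schauder expansion into dyadic tent functions.

\begin{proof}[Proof of Theorem \ref{t:vector}]
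We reduce $u$ to zero in $\ell$ rounds, indexed by $w=1,2,4,\ldots,2^{\ell-1}$. At the start of round $w$ the current vector has the form $\sum_{p=1}^Mc_p\delta_{pw}$, where $M=\lfloor(k-1)/w\rfloor\ge1$. Write $P_p=P(pw,w)$ for $1\le p\le M-1$. The round has four steps, in which $c_p$ always denotes the current coefficient.
\begin{enumerate}
\item[(a)] If $M$ is odd, remove the term $c_M\delta_{Mw}$ and set it aside.
\item[(b)] Go through the odd $p$ with $3\le p\le M-1$ in decreasing order, and subtract $P_{p-1}$ whenever $c_p$ is odd. This changes the parities of $c_p$ and $c_{p-2}$ only, so all these $c_p$ become even.
\item[(c)] Remove the term $c_1\delta_w$ and set it aside.
\item[(d)] For each odd $p$ with $3\le p\le M-1$, subtract $(c_p/2)P_p$. This replaces $c_p$ by $0$ and adds half of it to each of $c_{p-1}$ and $c_{p+1}$.
\end{enumerate}
The vector is now supported on multiples of $2w$. In particular, it is zero after the last round.

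Steps (a) and (c) remove an end term, so they do not increase $\|\cdot\|$. Each move in step (b) has entries $-1,2,-1$, and the intervals spanned by these moves overlap only at their ends. So step (b) changes any interval sum by at most $2$. After step (d), the sum of the coefficients from an even index $p$ to an even index $p'$ is the average of the previous sums over $[p,p']$ and $[p-1,p'+1]$, where $c_{M+1}=0$. So step (d) does not increase $\|\cdot\|$ either. Hence the current vector always has norm at most $E+2\ell\le3E$.

In one round, therefore, the terms set aside have total $\|\cdot\|_1$-norm at most $6E$, and we subtract $\sum_{p=1}^{M-1}z_pP_p$ with integers $|z_p|\le2E$. To make the coefficients nonnegative, write
$$
\sum_{p=1}^{M-1}z_pP_p=\sum_{p=1}^{M-1}(z_p+2E)P_p-2E\big(\delta_w+\delta_{(M-1)w}-\delta_{Mw}\big),
$$
and set aside the last term as well. Each type is used by at most two of the $P_p$. So the sum on the right is a sum of moves that uses each ordinary type at most $8E$ times.

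Altogether, $u$ is a sum of moves plus a vector $g$ with $\|g\|_1\le12E\ell$. These moves use each ordinary type at most $8E\ell$ times and do not use $*$. Since $\sigma$ is even on $u$ and on every move, $\sigma(g)$ is even. Applying Lemma \ref{l:small} to $g$ gives the bounds $8E\ell+132E\ell=140E\ell$ and $60E\ell^2$.
\end{proof}

\section{Correcting a labeling}\label{s:correct}

Let $T$ be a tree with $n\ge3$ vertices. We record a labeling by the vectors $x=(x_1,\ldots,x_{k-1})$ and $y=(y_1,\ldots,y_{k-1})$, which ignore the label $0$. Put
$$
\mu=\frac{n-1}k,\qquad t_j=\lceil j\mu\rceil-\lceil(j-1)\mu\rceil\quad(1\le j\le k-1).
$$
Then $t_j\in\{\lfloor\mu\rfloor,\lfloor\mu\rfloor+1\}$, $\|t-\mu\one\|\le1$ and $\sum_jt_j=n-1-\lfloor\mu\rfloor$. If $x=y=t$, then $x_0=\lfloor\mu\rfloor+1$ and $y_0=\lfloor\mu\rfloor$, so the labeling is $k$-equitable. Our goal is thus $x=y=t$.

A {\em $1$-switch} is a path $v_0v_1$ in which $v_1$ is a leaf of $T$. A {\em $2$-switch} is a path $v_0v_1v_2v_3$ in which $v_1$ and $v_2$ have degree $2$ in $T$. An $r$-switch {\em starts} at $v_0$, and its {\em inner} vertices are $v_1,\ldots,v_r$. A family of $r$-switches is {\em independent} if no inner vertex of one member belongs to another member. The members of such a family are edge-disjoint.

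\begin{lemma}\label{l:switch}
Let $W$ be a nonempty set of vertices, and suppose that $T-W$ has $e\ge100|W|$ edges. Then for some $r\in\{1,2\}$ there is an independent family of at least $e/20$ $r$-switches that avoid $W$ and start in the same color class of $T$.
\end{lemma}

\begin{proof}
Root $T$ at a vertex of $W$. Let $X$ be the set of vertices outside $W$ whose parents are outside $W$, so $|X|=e$. Let $L$ be the number of leaves of $T$ in $X$. If $L\ge e/10$, then at least $e/20$ of these leaves lie in one color class, and they give the required $1$-switches.

Suppose that $L<e/10$. At most $|W|$ vertices have a child in $W$. Hence at most $L+|W|$ vertices of $X$ have no child in $X$, and consequently at most $L+|W|$ have two or more children in $X$. Call a vertex of $X$ {\em plain} if it has exactly one child and this child is in $X$. All but at most $2L+2|W|$ vertices of $X$ are plain. So at least $e-4L-4|W|\ge e/2$ plain vertices $v_1$ have a plain child $v_2$. Adding the parent of $v_1$ and the child of $v_2$ gives a $2$-switch that avoids $W$. For at least $e/12$ of these switches the depths of $v_1$ agree modulo $6$. They are independent and start in the same color class.
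\end{proof}

Under a labeling, a switch has {\em type $d$} if its labels are alternately $a_d$ and $b_d$, beginning with $a_d$ at $v_0$. It has {\em type $*$} if all its labels are $0$.

\begin{lemma}\label{l:correct}
Let $E\ge\ell$ be an integer and let $\beta\ge0$. Suppose that $T$ has a labeling $f$ with
$$
\|t-x\|\le E,\qquad \|t-y+\beta\one\|\le E,
$$
in which every vertex with a nonzero label has degree at most $E$. Suppose that some independent family of $r$-switches has at least $10^4E\ell+\beta$ members of each ordinary type, and at least $10^4E\ell^2$ members of type $*$. Then $T$ is $k$-equitable.
\end{lemma}

\begin{proof}
We modify $f$ in three steps, and $x,y$ always refer to the current labeling. A switch is discarded as soon as one of its vertices is relabeled. We will use the telescoping bound
\begin{equation}\label{e:flux}
\Big\|\sum_{j=1}^{k-1}\phi_j(\delta_j-\delta_{j-1})\Big\|\le2\max_j|\phi_j| .
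\end{equation}

\medskip\noindent{\bf Step 1: parity.} We first arrange that
\begin{equation}\label{e:parity}
\frac{t-y}r\in\mathbb Z^{k-1}\qquad\text{and}\qquad\sigma\Big(\frac{t-y}r\Big)\equiv\sigma(t-x)\pmod2 .
\end{equation}

Let $r=1$. We have $\sigma(y)-\sigma(x)\equiv\sum_v(\deg(v)-1)f(v)\pmod 2$. So if (\ref{e:parity}) fails, some vertex of even degree has an odd label. Changing this label to $0$ gives (\ref{e:parity}), and it affects at most $E$ edges and at most $E$ switches.

Let $r=2$. Change the label of a leaf by $1$, if necessary, so that $\sigma(y)\equiv\sigma(t)\pmod2$. This affects at most one switch. Next consider $j=k-1,\ldots,2$ in turn. If $y_j\not\equiv t_j\pmod2$, take a switch of type $d=j-1$ and decrease both inner labels by $1$. This is possible since $a_d>b_d\ge1$. Its edge labels change from $d,d,d$ to $d+1,d,d-1$. This corrects the parity of $y_j$, and changes neither $\sigma(y)$ nor any $y_i$ with $i>j$. At the end $y_1\equiv t_1\pmod2$ as well, because $\sigma(y)\equiv\sigma(t)\pmod 2$. By (\ref{e:two}) and (\ref{e:flux}), these decreases change $x$ and $y$ by vectors of norm at most $8$. Finally, if the congruence in (\ref{e:parity}) fails, give the label $1$ to both inner vertices of a switch of type $*$. This adds $2\delta_1$ to both $x$ and $y$, and (\ref{e:parity}) follows.

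In either case we discard at most $2E$ switches of each type, and afterwards
$$
\|t-x\|\le12E,\qquad\|t-y+\beta\one\|\le12E .
$$

\medskip\noindent{\bf Step 2: vertices.} Put $\phi_b=\sum_{j\ge b}(t_j-x_j)$ for $1\le b\le k-1$. Then $|\phi_b|\le12E$ and $t-x=\sum_b\phi_b(\delta_b-\delta_{b-1})$. The types $k-2b+1$ and $k-2b$ have the label pairs $(k-b,b-1)$ and $(k-b,b)$, respectively. If $\phi_b>0$, change the label of $v_1$ from $b-1$ to $b$ in $\phi_b$ switches of the first type. If $\phi_b<0$, change it from $b$ to $b-1$ in $|\phi_b|$ switches of the second type. This uses at most $12E$ switches of each type and gives $x=t$.

Each of these changes alters $\sigma(x)$ by $\pm1$, alters $\sigma(y)$ by $\pm r$, and alters $y$ by a multiple of $r$. So (\ref{e:parity}) is preserved. The total change in $y$ is
$$
r\sum_b\phi_b(\delta_{k-2b}-\delta_{k-2b+1}).
$$
Here each bracket equals $\pm(\delta_j-\delta_{j-1})$, with $j=k-2b+1$ if $2b\le k$ and $j=2b-k$ otherwise. These values of $j$ are distinct. By (\ref{e:flux}) the change has norm at most $48E$, so now $\|t-y+\beta\one\|\le60E$.

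\medskip\noindent{\bf Step 3: edges.} Take two switches whose vertices $v_0,v_1$ have the labels $(a,b)$ and $(a',b')$, and exchange the labels of their vertices $v_1$. This leaves $x$ unchanged and adds
$$
r(\delta_{a-b'}+\delta_{a'-b}-\delta_{a-b}-\delta_{a'-b'})
$$
to $y$. For the types $d$ and $*$ this vector is $rQ(d)$. For the types $d-w$ and $d+w$ it is $rP(d,w)$, since $a_{d+w}=a_{d-w}+w$ and $b_{d+w}=b_{d-w}-w$. So it suffices to write $u=(t-y)/r$ as a sum of moves for which enough switches remain.

By (\ref{e:parity}), $u$ is integral and $\sigma(u)$ is even. Define $z\in\mathbb Z^{k-1}$ by
$$
z_j=\Big\lceil \frac{j\beta}{2r}\Big\rceil-\Big\lceil\frac{(j-1)\beta}{2r}\Big\rceil .
$$
Then $0\le z_j\le\beta+1$ and $\|2z-(\beta/r)\one\|\le2$, so $\|u+2z\|\le62E$. Apply Theorem \ref{t:vector} to $u+2z$ with $62E$ in place of $E$, and add $z_j$ copies of $P(0,j)$ for each $j$. This writes $u$ as a sum of moves. It uses each ordinary type at most $8680E\ell+\beta+1$ times, and the type $*$ at most $3720E\ell^2$ times. Steps 1 and 2 discarded at most $14E$ switches of each type, so enough switches remain. Performing the exchanges gives $x=y=t$.
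\end{proof}

We now describe partitions that give a labeling as in Lemma \ref{l:correct}. Let $A,B$ be the color classes of $T$, and let $\mathcal S$ be an independent family of $r$-switches that start in $A$. Let $V(T)$ be partitioned into nonempty sets $Z$ and $U$. For $X\subseteq U$ define:
\begin{itemize}
\item $\omega_1(X)=|X\cap A|$ and $\omega_2(X)=|X\cap B|$;
\item $\omega_3(X)$ and $\omega_4(X)$, the numbers of edges joining $Z$ to $X\cap A$ and to $X\cap B$;
\item $\omega_5(X)$, the number of edges of $T[U]$ whose end in $A$ belongs to $X$;
\item $\omega_6(X)$, the number of members of $\mathcal S$ that lie in $U$ and have $v_1\in X$.
\end{itemize}
Each $\omega_i(X)$ is a sum of nonnegative weights over the vertices of $X$. A partition of $U$ into sets $V_d$, indexed by the $2k-1$ ordinary types, is {\em $R$-balanced} if the following two conditions hold. First, for every $i$ and every interval $J$ of ordinary types,
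\begin{equation}\label{e:bal}
\Big|\sum_{d\in J}\omega_i(V_d)-\frac{|J|}{2k-1}\,\omega_i(U)\Big|\le R .
\end{equation}
Second, for every integer $p$, at most $R$ edges cross the {\em cut} between $\bigcup_{d\le p}V_d$ and $\bigcup_{d>p}V_d$.

\begin{lemma}\label{l:partition}
Let $R\ge\ell$ be an integer, and let $c$ be the number of components of $T[Z]$. Suppose that:
\begin{enumerate}
\item[(i)] $\big||Z|-\mu/2\big|\le R$, and every vertex of $U$ has degree at most $R$;
\item[(ii)] at least $10^6R\ell^2$ members of $\mathcal S$ lie in $Z$, and at least $10^6kR\ell+4c$ lie in $U$;
\item[(iii)] $U$ has an $R$-balanced partition.
\end{enumerate}
Then $T$ is $k$-equitable.
\end{lemma}

\begin{proof}
Give the label $0$ to $Z$, the label $a_d$ to $V_d\cap A$, and the label $b_d$ to $V_d\cap B$. We check the hypotheses of Lemma \ref{l:correct} with
$$
E=11R,\qquad\beta=\frac{2(c-1)}{2k-1}\le\frac{2c}k .
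$$
Let $J\subseteq\{1,\ldots,k-1\}$ be an interval, and put $\theta=2|J|/(2k-1)<1$. As $n=k\mu+1$, condition (i) shows that $\theta|U|$ is within $R+1$ of $\mu|J|$. Hence it is within $R+2\le3R$ of $\sum_{j\in J}t_j$.

By (\ref{e:two}), both $\{d:a_d\in J\}$ and $\{d:b_d\in J\}$ are intervals of $2|J|$ types. So (\ref{e:bal}) shows that $\sum_{j\in J}x_j$ is within $2R$ of $\theta|U|$, and thus $\|t-x\|\le5R$. In the same way, the number of edges between $U$ and $Z$ with a label in $J$ is within $2R$ of $\theta(\omega_3(U)+\omega_4(U))$.

Consider an edge from $V_d\cap A$ to $V_{d'}\cap B$. Its signed difference $a_d-b_{d'}$ lies between $d$ and $d'$, because $a_d$ is nondecreasing and $b_d$ is nonincreasing in $d$. So the conditions $a_d-b_{d'}\in J$ and $d\in J$ are equivalent, unless the edge crosses one of the two cuts at the ends of $J$. Hence the number of edges of $T[U]$ with signed difference in $J$ is within $3R$ of $\theta\omega_5(U)/2$. The same holds for $-J$.

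Since $T[Z]$ has $|Z|-c$ edges, we have $\omega_3(U)+\omega_4(U)+\omega_5(U)=|U|+c-1$. Therefore $\sum_{j\in J}y_j$ is within $8R$ of $\theta(|U|+c-1)=\theta|U|+\beta|J|$. This gives $\|t-y+\beta\one\|\le11R$.

The switches in $Z$ have type $*$. By (\ref{e:bal}), at least $\omega_6(U)/(2k)-R$ switches in $U$ have $v_1\in V_d$. At most $2R$ of them leave $V_d$, since they are edge-disjoint. So the number of switches of type $d$ is at least
$$
5\cdot10^5R\ell+\frac{2c}k-3R\ge10^4E\ell+\beta ,
$$
and Lemma \ref{l:correct} applies.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We use the Steinitz lemma in the following form. Cutting the resulting order into blocks is a standard way to obtain parts with nearly equal sums.

\begin{lemma}[Grinberg and Sevast'yanov \cite{GS}]\label{l:steinitz}
Fix a norm on $\mathbb R^m$. Any finite family of vectors of norm at most $1$ with sum zero can be ordered so that all initial sums have norm at most $m$.
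\end{lemma}

Root $T$ anywhere, and let $W$ be a set of vertices containing the root. Call the components of $T-W$ {\em pieces}. The {\em load} of a set of vertices is the total number of children that its members have in $T$. Let $\Lambda(W)$ be the load of $V(T)\setminus W$. For an integer $s$, a piece of load less than $s$ is incident with at most $s$ edges and has at most $s$ vertices.

\begin{lemma}\label{l:cut}
For every integer $s\ge1$, one can add at most $\Lambda(W)/s$ vertices to $W$ so that all pieces have load less than $s$.
\end{lemma}

\begin{proof}
Suppose that some piece has load at least $s$. Choose a lowest vertex in it that, together with its descendants in the piece, has load at least $s$, and add this vertex to $W$. Those descendants now form pieces of load less than $s$, which are never touched again. So when we repeat this, the added vertices account for disjoint sets of load at least $s$.
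\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\ell\le2\log k$, we can choose $C$ so that $\mu\ge10^{16}k\ell^2$.

Suppose first that $T$ has at most $\lfloor\mu\rfloor+1$ non-leaves. Then it has at least $\sum_jt_j$ leaves. Give the label $j$ to $t_j$ leaves for each $j\ge1$, and the label $0$ to all other vertices. Then $x=y=t$. So we may assume that $T$ has more than $\mu$ non-leaves.

\medskip\noindent{\bf The pieces.} Put $K=10^{10}k\ell$. Start with $s=2^{\ell+11}$, so that $2048k\le s<4096k$, and with $W$ consisting of the root. Apply Lemma \ref{l:cut}, which adds at most $\mu/2048$ vertices to $W$. Then, as long as $s>1$ and $\Lambda(W)<Ks$, replace $s$ by $s/2$ and apply the lemma again. Each such application adds at most $2K$ vertices. When we stop, all pieces have load less than $s$, and
$$
|W|\le1+\frac{\mu}{2048}+2K(\ell+11)\le\frac{\mu}{1000}.
$$
Let $e$ be the number of edges of $T-W$. At most $2|W|$ non-leaves lie in $W$ or have a child in $W$, so $e\ge\mu-2|W|\ge0.99\mu$. In particular some piece has positive load, so $s>1$, and therefore $\Lambda(W)\ge Ks$. Since $\Lambda(W)\le e+|W|\le2e$, we get $e\ge Ks/2$.

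Set $R=13s+\ell$ and $G=10^6R\ell^2$. The bounds $e\ge Ks/2$, $e\ge0.99\mu$ and $s<4096k$ give
\begin{equation}\label{e:sizes}
e\ge10^8kR\ell,\qquad e\ge400|W|,\qquad G+s\le\frac\mu{1000}.
\end{equation}
Lemma \ref{l:switch} gives an independent family $\mathcal S$ of at least $e/20$ switches. Let $A$ be the color class in which they start. Every member of $\mathcal S$ lies in a piece, and every piece contains at most $s$ of them.

\medskip\noindent{\bf The set $Z$.} The {\em density} of a union of pieces is its number of members of $\mathcal S$ divided by its number of vertices. The pieces with at least two vertices have at most $2e$ vertices in total, so their union has density at least $1/40$. Start with $Z=W$, and add these pieces in decreasing order of density until $Z$ contains at least $G$ switches. This adds at most $G+s$ switches, and hence at most $40(G+s)$ vertices. By (\ref{e:sizes}), we still have $|Z|<\mu/2$.

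Now add pieces from among all the remaining ones, in increasing order of density, until $|Z|\ge\mu/2$. This takes at most $\mu/2+s\le3\mu/4$ of the remaining vertices, of which there are at least $n-\mu/2>3\mu/2$. So it takes at most half of the remaining switches. By (\ref{e:sizes}), the number of switches in $U=V(T)\setminus Z$ is at least
$$
\frac12\Big(\frac e{20}-G-s\Big)\ge\frac e{50}\ge10^6kR\ell+4|W| .
$$
Every piece has a neighbor in $W$, so $T[Z]$ has at most $|W|$ components. Also $\big||Z|-\mu/2\big|\le s$, and the vertices of $U$ have degree at most $s$. Thus conditions (i) and (ii) of Lemma \ref{l:partition} hold.

\medskip\noindent{\bf The partition of $U$.} Suppose that $U$ consists of $N$ pieces. Associate with each such piece $X$ the vector $(\omega_1(X),\ldots,\omega_6(X))\in[0,s]^6$, and let $\bar\omega$ be the mean of these vectors. Subtract $\bar\omega$ from each vector, divide by $s$, and apply Lemma \ref{l:steinitz} with the maximum norm. This orders the pieces so that the vectors of any $m$ consecutive pieces sum to within $12s$ of $m\bar\omega$ in every coordinate.

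For $1\le i\le2k-1$, let $V_{i-k}$ be the union of the pieces whose positions $p$ in this order satisfy
$$
\frac{(i-1)N}{2k-1}<p\le\frac{iN}{2k-1}.
$$
An interval $J$ of types receives consecutive pieces, whose number is within $1$ of $|J|N/(2k-1)$. So the left side of (\ref{e:bal}) is at most $13s\le R$. No edge joins two different sets $V_d$. The partition is therefore $R$-balanced, and Lemma \ref{l:partition} completes the proof.
\end{proof}

\section{Trees with small maximum degree}\label{s:degree}

In this section we prove Theorem \ref{t:degree}. We now allow edges between the sets $V_d$, and control them with the following result.

\begin{lemma}[Stromquist and Woodall \cite{SW}]\label{l:sw}
Given $m$ finite non-atomic Borel measures on a compact interval and $\alpha\in[0,1]$, there is a union of at most $m$ subintervals that contains exactly the proportion $\alpha$ of each measure.
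\end{lemma}

Let $T$ have $n$ vertices and maximum degree $\Delta$, and put $h=\Delta(\lfloor\log n\rfloor+1)$.

\begin{lemma}\label{l:split}
Let $X\subseteq V(T)$ and $\alpha\in[0,1]$. Given at most six weight functions $X\to[0,\Delta]$, there is $X'\subseteq X$ such that $|\omega(X')-\alpha\omega(X)|\le12\Delta$ for each given function $\omega$, and at most $12h$ edges join $X'$ to $X\setminus X'$.
\end{lemma}

\begin{proof}
Root $T$ and list its vertices in depth-first preorder, always visiting a child with a largest subtree last. Consider an edge that leaves the initial segment ending at a vertex $v$. Its upper end is either $v$, or an ancestor of $v$ from which the path to $v$ enters a child other than the last. Such a child has at most half of the subtree of its parent, so there are at most $\lfloor\log n\rfloor$ such ancestors. Hence at most $h$ edges leave any initial segment.

Represent the vertices of $X$, in this order, by consecutive unit intervals, and spread their weights uniformly. Apply Lemma \ref{l:sw}, and let $X'$ consist of the vertices whose midpoints lie in the resulting set. That set has at most $12$ endpoints, so rounding changes each weight by at most $12\Delta$. Moreover, $X'$ is a union of at most six segments of the order on $X$. So at most $12h$ edges join it to $X\setminus X'$.
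\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degree}]
Put $R=72h(\ell+1)$. Since $k\le n$, we have $R\ell^2=O(\Delta\log^4n)$. So we can choose $C$ so that $\mu\ge10^9R\ell^2$. Apply Lemma \ref{l:switch} with $W$ consisting of one leaf. We get an independent family $\mathcal S$ of at least $(n-2)/20\ge n/40$ switches that start in a color class $A$.

Apply Lemma \ref{l:split} to $V(T)$ with $\alpha=\mu/(2n)\le1/4$ and two weight functions: the constant $1$, and the indicator of the vertices $v_1$ of the members of $\mathcal S$. Call the resulting set $Z$ and its complement $U$. Then $\big||Z|-\mu/2\big|\le12\Delta$, and at most $12h$ edges join $Z$ to $U$. Hence $T[Z]$ has at most $12h$ components, and at most $12h$ switches meet both sets. So at least $\mu/80-24h$ switches lie in $Z$, and at least $n/80-24h$ lie in $U$. As $n>k\mu$, conditions (i) and (ii) of Lemma \ref{l:partition} hold.

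We partition $U$ recursively, starting by assigning it to the interval of all $2k-1$ ordinary types. Suppose that a set $X$ is assigned to an interval of $p\ge2$ types. Apply Lemma \ref{l:split} to $X$ with $\omega_1,\ldots,\omega_6$ and $\alpha=\lfloor p/2\rfloor/p$. Assign $X'$ to the first $\lfloor p/2\rfloor$ types and $X\setminus X'$ to the others. After at most $\ell+1$ levels, every type $d$ has its own set $V_d$.

Define the error of a set $X$ assigned to $p$ types as $\max_i|\omega_i(X)-p\,\omega_i(U)/(2k-1)|$. The error of $U$ is $0$. In every split $1/3\le\alpha\le2/3$, so the error of each part is at most $12\Delta$ plus two thirds of the error of $X$. By induction, all errors are at most $36\Delta$. An initial interval of types is a disjoint union of at most $\ell+1$ intervals of the recursion, and any interval is a difference of two initial ones. So the left side of (\ref{e:bal}) is at most $72\Delta(\ell+1)\le R$.

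Finally, consider an edge that crosses a given cut. Its ends were separated when we split an interval with types on both sides of that cut. There is at most one such interval on each level, so at most $12h(\ell+1)\le R$ edges cross the cut. The partition is $R$-balanced, and Lemma \ref{l:partition} shows that $T$ is $k$-equitable.
\end{proof}

\end{document}
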